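\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hn}{\mathbb{H}^{n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Quasi-isometry classes and Darboux charts\\ for strictly pseudoconvex domains with $C^{2}$ boundary\thanks{\textbf{AMS Classification}: 32F45, 32T15, 30L10, 53C17. \textbf{Keywords}: Kobayashi distance, quasi-isometry, nonsmooth contact structure, Heisenberg group.}}
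\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bounded strictly pseudoconvex domains in $\C^{n+1}$, $n\geq1$, with $C^{2}$ boundary, endowed with the Kobayashi distance. We prove that every quasi-isometry class of such domains is meagre. In particular there are continuum many strongly convex domains, arbitrarily $C^{2}$-close to the ball, no two of which are quasi-isometric. The reason is a failure of Darboux's theorem: for a generic domain, no open subset of the boundary embeds quasisymmetrically in the Heisenberg group. Both phenomena disappear when the second derivatives of the defining function are Dini continuous.
\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{Object and main results}

\noindent Let $\Omega\subset\C^{n+1}$, $n\geq1$, be a bounded strictly pseudoconvex domain. A theorem of Balogh and Bonk \cite{BB} describes the Kobayashi distance of $\Omega$, up to a bounded error, in terms of the Carnot--Carath\'eodory distance of the complex tangent distribution of $\partial\Omega$. When $\partial\Omega$ is smooth, this distribution is a smooth contact structure. By Darboux's theorem $\partial\Omega$ is then locally bi-Lipschitz to the Heisenberg group $\Hn$, and by Gray's theorem the quasi-isometry class of $\Omega$ does not change under deformations. For instance, every smooth strongly convex domain is quasi-isometric to the ball, that is, to complex hyperbolic space.

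The natural regularity for strict pseudoconvexity, and the one assumed in \cite{BB}, is however $C^{2}$. The contact structure is then only $C^{1}$. This is just enough to compute the brackets in H\"ormander's condition, and all blow-ups of $\partial\Omega$ are still bi-Lipschitz copies of $\Hn$. One is led to ask whether such a boundary has Darboux charts in some metric sense, and whether a strongly convex $C^{2}$ domain is quasi-isometric to the ball.

We show that both answers are negative, in every dimension. Let us topologize domains by the $C^{2}$ norm of their defining functions. We prove (see Thm.~\ref{thm:classes}) that
\begin{quote}
\emph{for every strictly pseudoconvex $C^{2}$ domain $\Omega'\subset\C^{n+1}$, the domains which embed quasi-isometrically in $\Omega'$ form a meagre set; every nonempty open set of domains contains a Cantor set of pairwise non-quasi-isometric ones.}
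\end{quote}
The obstruction is local on the boundary. Namely (see Thm.~\ref{thm:darboux}),
\begin{quote}
\emph{for a generic domain $\Omega$, no nonempty open subset of $\partial\Omega$, with the Carnot--Carath\'eodory distance, embeds quasisymmetrically in $\Hn$.}
\end{quote}
In particular there are no bi-Lipschitz Darboux charts. As a consequence (see Corollary~\ref{cor:convex}), there are strongly convex $C^{2}$ domains, as close to the ball as we wish, which are not quasi-isometric to any smoothly bounded strictly pseudoconvex domain of the same dimension. This holds for the Kobayashi, Bergman and K\"ahler--Einstein metrics. On the other hand, among domains of class $C^{2,\alpha}$, or even $C^{2,\mathrm{Dini}}$, the quasi-isometry class is locally constant (see Proposition~\ref{prop:dini}).

\bigskip
\noindent\textbf{Comparison with earlier work}

\noindent In real projective geometry the corresponding question has a positive answer. Colbois and Verovic \cite{CV} proved that the Hilbert metric of a strongly convex $C^{2}$ domain is bi-Lipschitz to real hyperbolic space. Our results show that the complex analogue of their theorem is false. Quasi-isometries between strongly convex domains were constructed in \cite{BG}, and boundary extensions of isometries were studied in \cite{CL}.

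Much of the metric theory of strictly pseudoconvex domains does hold in class $C^{2}$. Besides \cite{BB}, the squeezing function tends to $1$ at the boundary \cite{DGZ}, and the sharp estimates for the Kobayashi distance proved in \cite{KNO} for $C^{2,\alpha}$ boundaries were extended to $C^{2}$ boundaries in \cite{NT}. A different gap between $C^{2}$ and $C^{2,\alpha}$ is known from \cite{FW}, \cite{Z}; it concerns domains which are not strictly pseudoconvex. Smooth sub-Riemannian manifolds need not be locally quasiconformal to their tangent groups \cite{LOW}, but these examples are not contact manifolds. To our knowledge, the quasi-isometry type of strongly convex $C^{2}$ domains had not been determined.

The closest result in spirit is the theorem of Burago--Kleiner \cite{BK} and McMullen \cite{McM} that a positive continuous function need not be the Jacobian of a bi-Lipschitz map; such functions are in fact generic \cite{V}, \cite{DKK}. From these papers we take the idea of inserting oscillations at smaller and smaller scales and looking at the points of extremal stretching. Their theorem does not apply here, for two reasons. First, the density which plays the role of the Jacobian is the Levi form $1+\Delta u$, with $u\in C^{2}$. The linearized equation $\operatorname{div}v=\Delta u$ has the $C^{1}$ solution $\nabla u$, so any obstruction has to be nonlinear. Second, a quasisymmetric map may stretch by unbounded factors.

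We also use Young measures and compensated compactness \cite{T}, \cite{Ba}. The last step of Section~\ref{sec:osc} adapts a principle of Bony and Sj\"ostrand (see \cite[\S 8.5]{H}): if two functions vanish on the normal set of a closed set, then so does their Poisson bracket.

\bigskip
\noindent\textbf{Strategy and plan of the paper}

\noindent Known results are collected in \S 2. In \S 3 we study the model hypersurfaces
\[
\im w=\tfrac14|z|^{2}+u(z_{1}),\qquad (z,w)\in\C^{n}\times\C,
\]
with $u$ smooth and $D^{2}u$ small. Each of them is contactomorphic to $\Hn$. The core of the paper is \S 4, where we prove that they do not admit quasisymmetric embeddings in $\Hn$ with a common control function.

Suppose that they do. We record the pairs $(M,A)$, where $M=D^{2}u$ and $A$ is the normalized horizontal differential of an embedding. By adding rapid oscillations to $u$ we obtain a compact set of pairs which can absorb every small oscillation of $M$. At a point where a suitable function attains its maximum on this set, the differential of the function must then satisfy two equations $H_{1}=H_{2}=0$. Varying the function, we find that the Poisson bracket $\{H_{1},H_{2}\}$ vanishes as well. A computation shows instead that it is strictly positive.

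In \S 5 we transplant the models to a given boundary and apply Baire's theorem. The Appendix deals with the Dini case, by a routine isotopy argument.

\section{Some known results about strictly pseudoconvex domains and Heisenberg groups}

\textbf{Notation.} We identify $\C^{n}$ with $\R^{2n}$, using the coordinates $(x_{1},y_{1},\dots,x_{n},y_{n})$, and we regard $\R^{2}$ as the $z_{1}$-plane. We write $J$ for the matrix of multiplication by $i$, and $\Pi$ for the orthogonal projection onto $\R^{2}$. For real matrices we set $A:B=\tr(A^{T}B)$ and $|A|^{2}=A:A$. Finally,
\[
Q=2n+2 .
\]

\begin{definition}
A \emph{gauge} on a set $E$ is a function $\delta:E\times E\to[0,\infty)$ which vanishes exactly on the diagonal. A \emph{control function} is a homeomorphism $\eta$ of $[0,\infty)$. An injective map $F:(E,\delta)\to(E',\delta')$ is an \emph{$\eta$-quasisymmetric embedding} if
\begin{equation}\label{qs}
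\delta'(F(a),F(b))\leq\eta\left(\frac{\delta(a,b)}{\delta(a,c)}\right)\delta'(F(a),F(c))\qquad\text{for all }a,b,c\in E,\ a\neq c.
\end{equation}
It is \emph{power quasisymmetric} if one can take $\eta=\eta_{m}$ for some positive integer $m$, where $\eta_{m}(t)=m\max(t^{m},t^{1/m})$.
\end{definition}

If both gauges are changed by factors between $1/c$ and $c$, then (\ref{qs}) still holds with $\eta(t)$ replaced by $c^{2}\eta(c^{2}t)$. A quasisymmetric embedding of a connected metric space is power quasisymmetric \cite{TV}.

\medskip
\noindent\textbf{The class of domains.} Fix a closed ball $\mathbf{B}\subset\C^{n+1}$. Let $\mathcal D$ be the set of real functions $f\in C^{2}(\mathbf B)$ such that $f>0$ on $\partial\mathbf B$, $df\neq0$ on $\Sigma_{f}=\{f=0\}$, and $\Omega_{f}=\{f<0\}$ is a nonempty, connected, strictly pseudoconvex domain. This is an open subset of a separable Banach space, and smooth functions are dense in it. Up to a similarity, every bounded strictly pseudoconvex $C^{2}$ domain is some $\Omega_{f}$.

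\medskip
Let $k_{f}$ be the Kobayashi distance of $\Omega_{f}$; it is proper and geodesic. Let $d_{f}$ be the Carnot--Carath\'eodory distance on $\Sigma_{f}$ defined by the Levi form on $\ker\partial f$. We also use the gauge
\[
\widehat d_{f}(a,b)=|b-a|+|\partial f(a)(b-a)|^{1/2},\qquad a,b\in\Sigma_{f}.
\]

\begin{theorem}[Balogh--Bonk {\cite[Prop.~3.1, Cor.~1.3, Thm.~1.4]{BB}}]\label{thm:BB}
Let $f\in\mathcal D$.

(i) The gauges $d_{f}$ and $\widehat d_{f}$ are comparable.

(ii) If $h(x)=\operatorname{dist}(x,\Sigma_{f})^{1/2}$ and $\pi(x)$ is a point of $\Sigma_{f}$ nearest to $x$, then
\[
k_{f}(x,y)=2\log\frac{d_{f}(\pi(x),\pi(y))+\max(h(x),h(y))}{\sqrt{h(x)h(y)}}+O(1).
\]

(iii) The space $(\Omega_{f},k_{f})$ is Gromov hyperbolic, its boundary is $\Sigma_{f}$, and the visual metrics are comparable to powers of $d_{f}$.
\end{theorem}

A map is a \emph{quasi-isometric embedding} if it distorts distances by at most a multiplicative and an additive constant. Between geodesic Gromov hyperbolic spaces, such a map induces a power quasisymmetric embedding of the boundaries (\cite[Thm.~6.5]{BS}, \cite[Thm.~5.2.17]{BuS}). Hence:

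\begin{corollary}\label{cor:bdry}
If $(\Omega_{f},k_{f})$ embeds quasi-isometrically in $(\Omega_{f'},k_{f'})$, then for some $m$ there is an $\eta_{m}$-quasisymmetric embedding of $(\Sigma_{f},\widehat d_{f})$ in $(\Sigma_{f'},\widehat d_{f'})$.
\end{corollary}

The Heisenberg group $\Hn$ is $\R^{2n}\times\R$ with the product
\[
(z,t)(z',t')=(z+z',\,t+t'-\tfrac12Jz\cdot z')
\]
and the dilations $(z,t)\mapsto(rz,r^{2}t)$. It carries the left invariant contact form $\theta_{0}=dt+\frac12Jz\cdot dz$ and the left invariant gauge
\[
\delta_{0}((z,t),(z',t'))=|z'-z|+|t'-t+\tfrac12Jz\cdot(z'-z)|^{1/2},
\]
which is comparable to its Carnot--Carath\'eodory distance.

\begin{theorem}[Quasiconformal maps of $\Hn$, see \cite{P}, \cite{KR}, \cite{HK}]\label{thm:qc}
Let $G$ be a locally quasisymmetric homeomorphism between open subsets of $\Hn$. Then $G^{-1}$ has the same property, and $G$ maps null sets to null sets. At almost every point $G$ has a Pansu differential $(z,t)\mapsto(Dz,\lambda t)$, where $\lambda\neq0$ and $D^{T}JD=\lambda J$, and the volume derivative of $G$ is $|\lambda|^{n+1}$. Moreover $|D|\in L^{Q}_{loc}$, and for smooth $g$ the distributional horizontal derivatives of $g\circ G$ are the functions given by the chain rule.
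\end{theorem}

\section{Model hypersurfaces and blow-ups}

For a smooth real function $\phi$ on $\R^{2n}$, we define on $\R^{2n+1}$
\[
\theta[\phi]=dt+J\nabla\phi\cdot dz,\qquad
\delta[\phi]((z,t),(z',t'))=|z'-z|+|t'-t+J\nabla\phi(z)\cdot(z'-z)|^{1/2}.
\]

\begin{lemma}\label{lem:shear}
Let $H$ be a holomorphic polynomial of degree at most $2$. The map $(z,t)\mapsto(z,t+\im H(z))$ is bi-Lipschitz from $\delta[\phi+\re H]$ to $\delta[\phi]$, with a constant depending only on a bound for the quadratic part of $H$. It is an isometry if $H$ is affine.
\end{lemma}

\begin{proof}
By the Cauchy--Riemann equations, $J\nabla\re H=\nabla\im H$. Moreover $\nabla\im H(z)\cdot(z'-z)=\im H(z')-\im H(z)+O(|z'-z|^{2})$, and there is no error if $H$ is affine.
\end{proof}

For $0<\eps\leq1/4$, let $\mathcal P_{\eps}$ be the set of real functions $u\in C^{\infty}(\R^{2})$ whose derivatives of each order $\geq2$ are bounded and which satisfy $\sup|D^{2}u|<\eps$. Given $u\in\mathcal P_{\eps}$, we take $\phi=\frac14|z|^{2}+u(z_{1})$ and write
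\[
\theta_{u}=\theta[\phi],\qquad\delta_{u}=\delta[\phi],\qquad X_{v}^{u}=v\cdot\nabla_{z}-(J\nabla\phi\cdot v)\,\partial_{t}\quad(v\in\R^{2n}).
\]
For $u=0$ we recover $\Hn$. The fields $X_{v}^{u}$ span $\ker\theta_{u}$ and are divergence free. We define the vector $\nabla^{u}g$ by $\nabla^{u}g\cdot v=X_{v}^{u}g$.

For a symmetric $2\times2$ matrix $M$ with $|M|\leq\eps$, set
\[
\rho(M)=1+\tr M\in[\tfrac12,\tfrac32],\qquad J_{M}=J+(\tr M)J\Pi .
\]
Then $d\theta_{u}(v,v')=J_{M}v\cdot v'$, with $M=D^{2}u(z_{1})$.

\begin{proposition}[Properties of the differential]\label{prop:diff}
Let $u\in\mathcal P_{\eps}$ and let $F:(\R^{2n+1},\delta_{u})\to\Hn$ be an $\eta$-quasisymmetric embedding. Let $F^{z}$ be its $\R^{2n}$ component, and put $M=D^{2}u$, $\rho=\rho(M)$. There exist a function $s>0$ in $L^{Q}_{loc}$ and a measurable $2n\times2n$ matrix field $A$ such that, almost everywhere,
\begin{equation}\label{constraint}
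A^{T}JA=\pm J_{M},\qquad|A|\leq K,\qquad|A^{-1}|\leq K,
\end{equation}
where $K=K(n,\eta)\geq1$. Moreover, for $g\in C_{0}^{\infty}(\R^{2n+1})$, $v\in\R^{2n}$ and measurable $E$,
\begin{gather}
\int g\,sAv=-\int(X_{v}^{u}g)\,F^{z},\label{I1}\\
\int s^{Q-1}\rho\,(\nabla^{u}g)^{T}A^{-1}=0,\label{I2}\\
\int_{E}s^{Q}\rho=|F(E)|.\label{I3}
\end{gather}
\end{proposition}

The sign in (\ref{constraint}) is allowed to depend on the point. We call $A$ the \emph{normalized differential} of $F$. It does not change if $F$ is followed by a left translation or a dilation.

\medskip
\begin{proof}
Let $\Phi_{0}$ be the diffeomorphism of $\R^{2n}$ which replaces $x_{1}$ by $\int_{0}^{x_{1}}(1+\Delta u)(x,y_{1})\,dx$ and keeps the other coordinates. Since $\Phi_{0}^{*}d\theta_{0}=d\theta_{u}$, it lifts to a smooth diffeomorphism $\Phi(z,t)=(\Phi_{0}(z),t+\gamma(z))$ with $\Phi^{*}\theta_{0}=\theta_{u}$. Its Jacobian is $\rho$. By Taylor's formula,
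\[
\theta_{0}(\Phi(a))(\Phi(b)-\Phi(a))=\theta_{u}(a)(b-a)+O(|b-a|^{2})
\]
on bounded sets. Hence $\Phi$ is locally bi-Lipschitz from $\delta_{u}$ to $\delta_{0}$.

The map $F$ is continuous by (\ref{qs}), hence open by invariance of domain. So Theorem~\ref{thm:qc} applies to $G=F\circ\Phi^{-1}$. With $D,\lambda$ as in that theorem, evaluated at $\Phi(a)$, define $s=|\lambda|^{1/2}$ and $sA=D\,D\Phi_{0}$. This gives the first relation in (\ref{constraint}), as well as (\ref{I1}) and (\ref{I3}).

The function $g\circ F^{-1}$ has compact support in the open image of $F$. Its horizontal gradient at $F(a)$ is the row $(\nabla^{u}g)^{T}(sA)^{-1}(a)$. The integral of this gradient is zero, and changing variables by (\ref{I3}) we get (\ref{I2}).

Finally, let $|v|=1$ and let $a_{v}(r)$ be the integral curve of $X_{v}^{u}$ starting at $a$. For $r>0$ we have $r\leq\delta_{u}(a,a_{v}(r))\leq2r$. At points of Pansu differentiability, $\delta_{0}(F(a),F(a_{v}(r)))/r\to s|Av|$ as $r\to0$. Therefore $|Av|\leq\eta(2)|Av'|$ for all unit vectors $v,v'$. Since $|\det A|=\rho$, both $A$ and $A^{-1}$ are bounded in terms of $n$ and $\eta$.
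\end{proof}

Next we need a version of the Arzel\`a--Ascoli theorem. Let $E_{j},E$ be subsets of a Euclidean space, with $E$ closed, and let $\delta_{j},\delta$ be gauges on them, with $\delta$ continuous. We write $(E_{j},\delta_{j})\to(E,\delta)$ if the following hold:
\begin{itemize}
\item each point of $E$ is the limit of a sequence $a_{j}\in E_{j}$;
\item whenever $a_{j},b_{j}\in E_{j}$ converge along a subsequence to $a,b$, we have $a,b\in E$ and $\delta_{j}(a_{j},b_{j})\to\delta(a,b)$ along that subsequence.
\end{itemize}

\begin{lemma}[Compactness]\label{lem:compact}
Let $(E_{j},\delta_{j})\to(E,\delta)$ and $(E'_{j},\delta'_{j})\to(E',\delta')$, with $0\in E'_{j}$. Assume that for each $R$ the sets $\{x\in E'_{j}:\delta'_{j}(0,x)\leq R\}$ are uniformly bounded. Let $F_{j}:E_{j}\to E'_{j}$ be $\eta$-quasisymmetric embeddings such that
\[
F_{j}(o_{j})=0,\qquad\delta'_{j}(0,F_{j}(o_{j}^{*}))=1,
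\]
where $o_{j},o_{j}^{*}\in E_{j}$ converge to distinct points. Then there is an $\eta$-quasisymmetric embedding $F:E\to E'$ such that, along a subsequence, $F_{j}(a_{j})\to F(a)$ whenever $a_{j}\to a$.
\end{lemma}

\begin{proof}
Applying (\ref{qs}) to $o_{j},a_{j},o_{j}^{*}$, we see that $F_{j}(a_{j})$ is bounded when $a_{j}$ is. Let $a_{j}\to a$ and $b_{j}\to b$. Apply (\ref{qs}) to $a_{j},b_{j},c_{j}$, where $c_{j}$ is whichever of $o_{j},o_{j}^{*}$ is farther from $a$. This gives
\[
\limsup_{j}\delta'_{j}(F_{j}(a_{j}),F_{j}(b_{j}))\leq c\,\eta(c\,\delta(a,b)),
\]
with $c$ locally uniform in $a$. Since $\delta'$ is continuous and vanishes only on the diagonal, the maps $F_{j}$ are asymptotically equicontinuous. A diagonal argument gives the limit $F$, which satisfies (\ref{qs}). It is not constant, by the normalization. It is therefore injective, because $F(a)=F(c)$ with $a\neq c$ would force $F$ to be constant by (\ref{qs}).
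\end{proof}

Let $f\in\mathcal D$ and $p\in\Sigma_{f}$. We say that $L\in GL_{n+1}(\C)$ is \emph{adapted} to $(f,p)$ if
\begin{equation}\label{adapted}
f(p+L(z,w))=-\im w+\tfrac14|z|^{2}+\re H(z)+O(|z||w|+|w|^{2})+o(|z|^{2}),
\end{equation}
where $H$ is a holomorphic quadratic form. Adapted maps exist, by diagonalization of the Levi form. They can be chosen so that $L$, $L^{-1}$ and $H$ are bounded uniformly in $p$, and locally uniformly in $f$.

\begin{lemma}[Blow-up]\label{lem:blowup}
Let $f_{j}\in\mathcal D$, $r_{j}\to0^{+}$, $L_{j}\to L$ in $GL_{n+1}(\C)$, and $T_{j}(z,w)=p_{j}+L_{j}(r_{j}z,r_{j}^{2}w)$. Assume that
\[
r_{j}^{-2}f_{j}\circ T_{j}\to\phi(z)-\im w\quad\text{in }C^{1}_{loc}(\C^{n+1}),
\]
where $\phi$ is smooth and has bounded Hessian. Then the sets $T_{j}^{-1}(\Sigma_{f_{j}})$, with the gauges $r_{j}^{-1}\widehat d_{f_{j}}(T_{j}\cdot,T_{j}\cdot)$, converge to the graph $\{\im w=\phi(z)\}$. In the coordinates $(z,t)=(z,\re w)$ the limit gauge is comparable to $\delta[\phi]$, with a constant depending only on bounds for $L$, $L^{-1}$ and $D^{2}\phi$.
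\end{lemma}

\begin{proof}
The zero sets converge because the limit function has nonzero derivative in $\im w$. Put $\widetilde f_{j}=r_{j}^{-2}f_{j}\circ T_{j}$. At $a=(z,w)$, $b=(z',w')$ the rescaled gauge equals
\begin{equation}\label{rescaled}
|L_{j}(z'-z,r_{j}(w'-w))|+|\partial\widetilde f_{j}(a)(b-a)|^{1/2}.
\end{equation}
It converges locally uniformly to $|L(z'-z,0)|+|\partial\phi(z)(z'-z)+\frac i2(w'-w)|^{1/2}$. On the graph, twice the last complex number equals
\[
\big[\nabla\phi(z)\cdot(z'-z)-\phi(z')+\phi(z)\big]+i\big[t'-t+J\nabla\phi(z)\cdot(z'-z)\big],
\]
and the first bracket is $O(|z'-z|^{2})$.
\end{proof}

\section{The oscillation method}\label{sec:osc}

This section is devoted to the proof of the following:

\begin{theorem}[Absence of uniform charts]\label{thm:core}
For every control function $\eta$ and every $\eps\in(0,1/4]$ there exists $u\in\mathcal P_{\eps}$ such that $(\R^{2n+1},\delta_{u})$ has no $\eta$-quasisymmetric embedding in $\Hn$.
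\end{theorem}

We argue by contradiction. Throughout the section we fix $\eta,\eps$ and make the following

\medskip
\noindent\textbf{Assumption A.} For every $u\in\mathcal P_{\eps}$, the space $(\R^{2n+1},\delta_{u})$ has an $\eta$-quasisymmetric embedding in $\Hn$.

\medskip
Let $\mathcal V$ be the Euclidean space of pairs $x=(M,A)$, where $M$ is a symmetric $2\times2$ matrix and $A$ is a $2n\times2n$ matrix. Let $\mathcal K\subset\mathcal V$ be the compact set of pairs which satisfy $|M|\leq\eps$ and (\ref{constraint}).

\subsection{A set which absorbs oscillations}

For an integer $N\geq16/\eps$ consider the $4N$ frequencies
\[
\Gamma_{N}=\{(N,l):-N\leq l<N\}\cup\{(l,N):-N<l\leq N\}\subset\mathbb Z^{2}.
\]
No two of them are opposite. Every unit vector of $\R^{2}$ is, up to sign, within distance $1/N$ of $k/|k|$ for some $k\in\Gamma_{N}$. On the torus $\mathbb T^{2}=(\R/2\pi\mathbb Z)^{2}$ define
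\[
\psi(\vartheta)=-\frac1{N^{2}}\sum_{k\in\Gamma_{N}}\frac{\cos(k\cdot\vartheta)}{|k|^{2}},\qquad\text{so that}\qquad
D^{2}\psi=\frac1{N^{2}}\sum_{k\in\Gamma_{N}}\frac{kk^{T}}{|k|^{2}}\cos(k\cdot\vartheta).
\]
If $\vartheta$ is uniformly distributed and $\E$ denotes expectation, then
\begin{equation}\label{psi}
|D^{2}\psi|\leq4/N\leq\eps/4,\qquad\E D^{2}\psi=0,\qquad\E|D^{2}\psi|^{2}=2N^{-3}.
\end{equation}

\begin{definition}
Let $\mathcal E\subset\mathcal K$ be closed. A pair $(M,A)\in\mathcal K$ \emph{splits in} $\mathcal E$ if there are random variables $\vartheta$, $A'$ and $s\geq0$, with $\vartheta$ uniformly distributed on $\mathbb T^{2}$, such that the following holds. Setting $M'=M+D^{2}\psi(\vartheta)$, we have $(M',A')\in\mathcal E$ almost surely and
\begin{gather}
\E[sA']=A,\qquad\E[s^{Q}\rho(M')]\leq\rho(M),\label{S1}\\
\E[sA'v\cos(k\cdot\vartheta)]=0,\label{S2}\\
\E[s^{Q-1}\rho(M')\,k^{T}(A')^{-1}\cos(k\cdot\vartheta)]=0,\label{S3}
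\end{gather}
for all $k\in\Gamma_{N}$ and all $v\in\R^{2n}$ orthogonal to $k$.
\end{definition}

\begin{proposition}[Existence of absorbing sets]\label{prop:absorb}
Under Assumption A, for each $N\geq16/\eps$ there is a compact set $\mathcal S_{N}\subset\mathcal K$ which contains a pair of the form $(0,A)$, and such that every $(M,A)\in\mathcal S_{N}$ with $|M|<\eps/4$ splits in $\mathcal S_{N}$.
\end{proposition}

\begin{proof}
\emph{Step 1.} By (\ref{S1}), every splitting satisfies $\E s^{Q}\leq3$. Thus the laws of splittings are tight, and $s^{Q-1}$ is uniformly integrable. Passing to weak limits, and using Fatou's lemma for the inequality in (\ref{S1}), we obtain the following closure property. If $x_{m}\to x$, and $x_{m}$ splits in $\mathcal E_{m}$ for a nonincreasing sequence of closed sets $\mathcal E_{m}$, then $x$ splits in $\bigcap_{m}\mathcal E_{m}$.

Now define $\mathcal E_{0}=\mathcal K$ and
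\[
\mathcal E_{m+1}=\{(M,A)\in\mathcal K:\ |M|\geq\eps/4\ \text{ or }\ (M,A)\text{ splits in }\mathcal E_{m}\}.
\]
By induction these sets are compact and nonincreasing. Put $\mathcal S_{N}=\bigcap_{m}\mathcal E_{m}$. By the closure property, $\mathcal S_{N}$ has the required splitting property. It remains to prove the following claim; applied to $u=0$, it shows that each $\mathcal E_{m}$, and hence $\mathcal S_{N}$, contains a pair $(0,A)$.

\medskip
\noindent\emph{Claim. For every $m$ and every $u\in\mathcal P_{\eps}$ there is an $\eta$-quasisymmetric embedding of $(\R^{2n+1},\delta_{u})$ in $\Hn$ whose normalized differential $A$ satisfies $(D^{2}u,A)\in\mathcal E_{m}$ almost everywhere.}

\medskip
\emph{Step 2.} For $m=0$ the claim follows from Assumption A and Proposition~\ref{prop:diff}. Suppose it holds for $m$, and let $u\in\mathcal P_{\eps}$. Choose a smooth function $\chi(M)$ with $0\leq\chi\leq1$, equal to $1$ for $|M|\leq\eps/4$ and to $0$ for $|M|\geq\eps/2$. Set
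\[
u_{j}(z_{1})=u(z_{1})+j^{-2}\chi(D^{2}u(z_{1}))\,\psi(jz_{1}).
\]
Then $\nabla u_{j}\to\nabla u$ uniformly, and
\begin{equation}\label{hess}
D^{2}u_{j}=D^{2}u+\chi(D^{2}u)\,(D^{2}\psi)(jz_{1})+O(1/j)
\end{equation}
uniformly on $\R^{2}$. By (\ref{psi}), $u_{j}\in\mathcal P_{\eps}$ for large $j$.

Let $F_{j}$ be the embedding given by the inductive hypothesis for $u_{j}$, with associated functions $s_{j},A_{j}$. We normalize $F_{j}$ by a translation and a dilation of $\Hn$. By Lemma~\ref{lem:compact}, a subsequence converges locally uniformly to an $\eta$-quasisymmetric embedding $F$ of $(\R^{2n+1},\delta_{u})$. Let $s_{F},A$ be the functions associated with $F$.

By (\ref{I3}) the sequence $s_{j}$ is bounded in $L^{Q}_{loc}$. Hence, along a further subsequence, the maps
\[
a=(z,t)\longmapsto(jz_{1}\bmod2\pi,\ A_{j}(a),\ s_{j}(a))
\]
generate a Young measure \cite{Ba}. This is a family of probability laws for a triple $(\vartheta,A',s)$, indexed by $a$; we denote the expectations by $\E_{a}$. It represents the weak limits of continuous functions of $a$ and the triple which grow at most like $s^{Q-1}$. For nonnegative continuous functions it gives a lower bound for the limit.

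\medskip
\emph{Step 3.} We work in the open set $O$ where $M=D^{2}u$ satisfies $|M|<\eps/4$. There $\chi(M)=1$. Put $M'=M+D^{2}\psi(\vartheta)$. For almost every $a\in O$, the variable $\vartheta$ is uniformly distributed, by the Riemann--Lebesgue lemma. Also $(M',A')\in\mathcal E_{m}$ almost surely, by (\ref{hess}) and because $\mathcal E_{m}$ is closed.

Let $g\in C_{0}^{\infty}(O)$. Since $X_{v}^{u_{j}}g\to X_{v}^{u}g$ uniformly, (\ref{I1}) shows that $s_{j}A_{j}$ converges weakly to $s_{F}A$. Thus $\E_{a}[sA']=s_{F}(a)A(a)$ almost everywhere. If $E\subset O$ is a closed cube, then $F_{j}(E)$ eventually lies in any neighborhood of the compact set $F(E)$. Therefore, by (\ref{I3}),
\[
\int_{E}\E_{a}[s^{Q}\rho(M')]\,da\leq\liminf_{j}|F_{j}(E)|\leq|F(E)|=\int_{E}s_{F}^{Q}\,\rho(M).
\]
Hence $\E_{a}[s^{Q}\rho(M')]\leq s_{F}^{Q}\rho(M)$ almost everywhere in $O$.

Next let $k\in\Gamma_{N}$ and $v\perp k$. The field $X_{v}^{u_{j}}$ annihilates $\cos(jk\cdot z_{1})$, so (\ref{I1}) gives
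\[
\int g\cos(jk\cdot z_{1})\,s_{j}A_{j}v=-\int\cos(jk\cdot z_{1})\,(X_{v}^{u_{j}}g)\,F_{j}^{z}.
\]
The right-hand side tends to zero, because $(X_{v}^{u_{j}}g)F_{j}^{z}$ converges uniformly. This proves (\ref{S2}) for almost every $a\in O$. Similarly,
\[
\nabla^{u_{j}}\big(j^{-1}g\sin(jk\cdot z_{1})\big)=g\cos(jk\cdot z_{1})\,k+O(1/j).
\]
Using this test function in (\ref{I2}), we get (\ref{S3}) for almost every $a\in O$.

After replacing $s$ by $s/s_{F}(a)$, we see that $(M,A(a))$ splits in $\mathcal E_{m}$ for almost every $a\in O$. Outside $O$ there is nothing to check, so the claim holds for $m+1$.
\end{proof}

\subsection{A necessary condition at extremal points}

For $2n\times2n$ matrices $A,P$ we denote by $Z(A,P)$ the upper left $2\times2$ block of $A^{T}P$.

\medskip
\noindent\textbf{Dependence of the constants.} In the next proposition, all constants depend only on $n$, $K$ and $\Lambda$. In particular they are independent of $N$.

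\begin{proposition}[First variation]\label{prop:first}
Let $\Lambda\geq1$. Suppose that $(M,A)$ splits in $\mathcal E$, and let $(\xi,P)\in\mathcal V$ satisfy $|\xi|,|P|\leq\Lambda$ and $P:A\geq1/\Lambda$. Assume that, for all $(M',A')\in\mathcal E$,
\begin{equation}\label{support}
\xi:(M'-M)+P:(A'-A)+\Lambda^{-1}|A'-A|^{2}\leq\Lambda|M'-M|^{2}.
\end{equation}
If $N$ is large enough, and $\nu\in\R^{2}$ is a unit eigenvector of $Z(A,P)$ with eigenvalue $\mu$, then
\[
\left|\xi\nu\cdot\nu+\frac{\mu}{\rho(M)}\right|\leq cN^{-1/2}.
\]
\end{proposition}

\begin{proof}
Fix a splitting $(\vartheta,A',s)$ and put
\[
\dot M=M'-M,\qquad\dot A=A'-A,\qquad\sigma=s-1,\qquad\rho=\rho(M),\qquad p=P:A.
\]
We introduce the two nonnegative random variables
\begin{align*}
R&=\Lambda|\dot M|^{2}-\xi:\dot M-P:\dot A\ \geq\ \Lambda^{-1}|\dot A|^{2},\\
b&=s^{Q}-1-Q\sigma=\sigma^{2}\sum_{l=0}^{Q-2}(Q-1-l)s^{l}\ \geq\ \sigma^{2}.
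\end{align*}

\emph{Step 1: the splitting is concentrated.} The first relation in (\ref{S1}) gives $\E[sP:\dot A]=-p\,\E\sigma$. Since $\E\dot M=0$, it follows that
\[
\E[sR]=\Lambda\,\E[s|\dot M|^{2}]-\E[\sigma\,\xi:\dot M]+p\,\E\sigma .
\]
The second relation in (\ref{S1}) can be written as
\[
Q\,\E\sigma\leq-\E b-\rho^{-1}\E[(Q\sigma+b)\tr\dot M].
\]
Combining the two, we find
\[
\E[sR]+\frac pQ\,\E b\leq c\,\E\big[|\dot M|^{2}+|\sigma||\dot M|+b|\dot M|\big].
\]
We have $|\dot M|\leq4/N$, $\sigma^{2}\leq b$ and $p\geq1/\Lambda$. So for large $N$, by Young's inequality, the last two terms can be absorbed, and (\ref{psi}) gives $\E[sR]+\E b\leq cN^{-3}$. Now $R$ is bounded and $R\leq2sR+4\sigma^{2}R$. Hence
\begin{equation}\label{variance}
\E\big[|\dot M|^{2}+|\dot A|^{2}+b+R\big]\leq cN^{-3}.
\end{equation}

\emph{Step 2: linearization.} Put $B=A^{-1}\dot A$. We write $\mathcal O$ for any quantity bounded by $c(|\dot M|^{2}+|\dot A|^{2}+b+R)$. Recall that $A'$ and $(A')^{-1}$ are bounded, and note that $|s^{Q-1}-1-(Q-1)\sigma|\leq cb$. Then
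\begin{gather}
sA'=A(I+\sigma I+B)+\mathcal O,\label{L1}\\
s^{Q-1}\rho(M')(A')^{-1}=\rho\big[(1+(Q-1)\sigma+\rho^{-1}\tr\dot M)I-B\big]A^{-1}+\mathcal O,\label{L2}\\
B^{T}J_{M}+J_{M}B=(\tr\dot M)\,J\Pi+\mathcal O,\label{L3}\\
\xi:\dot M+(A^{T}P):B=\mathcal O.\label{L4}
\end{gather}
Relation (\ref{L4}) is the definition of $R$. To check (\ref{L3}), suppose first that the signs in (\ref{constraint}) for $(M,A)$ and $(M',A')$ agree. Then $(I+B)^{T}J_{M}(I+B)=J_{M'}$, and we expand. If the signs differ, then $|\dot A|$ is bounded below and (\ref{L3}) is trivial.

\medskip
\emph{Step 3: one Fourier coefficient.} Changing the sign of $\nu$ if necessary, choose $k\in\Gamma_{N}$ so that $\kappa=k/|k|$ satisfies $|\kappa-\nu|\leq1/N$. For a random variable $Y$ set
\[
\overline Y=2N^{2}\,\E[Y\cos(k\cdot\vartheta)].
\]
This operation annihilates constants and sends $\dot M$ to $\kappa\kappa^{T}$. By (\ref{variance}), it sends terms of type $\mathcal O$ to $O(1/N)$, and $|\overline B|+|\overline\sigma|\leq cN^{1/2}$. We write $\approx$ for equality up to $O(1/N)$.

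By (\ref{S2}) and (\ref{L1}), $(\overline\sigma I+\overline B)v\approx0$ for every unit vector $v\perp\kappa$. Therefore
\begin{equation}\label{rankone}
\overline B\approx\beta\kappa^{T}-\overline\sigma I,\qquad\text{where }\beta=(\overline\sigma I+\overline B)\kappa,\quad|\beta|\leq cN^{1/2}.
\end{equation}
By (\ref{S3}) and (\ref{L2}), $\kappa^{T}\overline B\approx((Q-1)\overline\sigma+1/\rho)\kappa^{T}$, that is,
\[
\beta\cdot\kappa\approx Q\,\overline\sigma+1/\rho .
\]
By (\ref{L3}),
\begin{equation}\label{sympl}
\overline B^{T}J_{M}+J_{M}\overline B\approx J\Pi .
\end{equation}
Multiply (\ref{sympl}) by $J_{M}^{-1}$ and take the trace. Since $J_{M}^{-1}J\Pi=\Pi/\rho$, we get $\tr\overline B\approx1/\rho$, that is,
\[
\beta\cdot\kappa\approx2n\,\overline\sigma+1/\rho .
\]
As $Q=2n+2$, the two expressions for $\beta\cdot\kappa$ imply
\begin{equation}\label{noscale}
\overline\sigma\approx0,\qquad\beta\cdot\kappa\approx1/\rho .
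\end{equation}
Next, insert (\ref{rankone}) in (\ref{sympl}), apply both sides to $\kappa$, and project by $I-\Pi$. This projection commutes with $J_{M}$ and annihilates $\kappa$. We obtain $(I-\Pi)J_{M}\beta\approx0$, hence $\beta\approx\Pi\beta$.

Now (\ref{L4}) gives
\[
\xi\kappa\cdot\kappa+\Pi\beta\cdot Z(A,P)\kappa\approx0 .
\]
We have $Z(A,P)\kappa\approx\mu\kappa$ and $|\beta|\leq cN^{1/2}$. So the second term equals $\mu\,\beta\cdot\kappa+O(N^{-1/2})$, and the assertion follows from (\ref{noscale}).
\end{proof}

\subsection{The Poisson bracket and the conclusion of the proof}

Consider the open set of points $(x,\zeta)=(M,A,\xi,P)\in\mathcal V\times\mathcal V$ where $\rho=\rho(M)>0$ and $Z=Z(A,P)$ has real eigenvalues $\mu_{1}>\mu_{2}$. If $\nu_{1},\nu_{2}$ are corresponding unit eigenvectors, we define the smooth functions
\[
H_{i}(x,\zeta)=\xi\nu_{i}\cdot\nu_{i}+\frac{\mu_{i}}{\rho},\qquad i=1,2.
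\]
Their Poisson bracket is $\{H_{1},H_{2}\}=\partial_{\zeta}H_{1}\cdot\partial_{x}H_{2}-\partial_{\zeta}H_{2}\cdot\partial_{x}H_{1}$.

\begin{lemma}[Positivity of the bracket]\label{lem:bracket}
At every point where $H_{1}=H_{2}=0$ we have
\[
\{H_{1},H_{2}\}\geq\frac{\mu_{1}-\mu_{2}}{\rho^{2}}\big(1-(\nu_{1}\cdot\nu_{2})^{2}\big)>0 .
\]
\end{lemma}

\begin{proof}
Let $q=\nu_{1}\cdot\nu_{2}$, and let $\ell_{1},\ell_{2}$ be the basis of $\R^{2}$ dual to $\nu_{1},\nu_{2}$. For $\{i,l\}=\{1,2\}$, differentiating $Z\nu_{i}=\mu_{i}\nu_{i}$ and $|\nu_{i}|=1$ gives
\[
d\mu_{i}=\ell_{i}\cdot(dZ)\nu_{i},\qquad d\nu_{i}=\frac{\ell_{l}\cdot(dZ)\nu_{i}}{\mu_{i}-\mu_{l}}\,(\nu_{l}-q\nu_{i}).
\]
Set
\[
\alpha_{i}=\frac{2\,\xi\nu_{i}\cdot(\nu_{l}-q\nu_{i})}{\mu_{i}-\mu_{l}},\qquad\beta_{i}=\frac{\ell_{i}}{\rho}+\alpha_{i}\ell_{l}.
\]
Then $dH_{i}=(d\xi)\nu_{i}\cdot\nu_{i}-\mu_{i}\rho^{-2}\tr(dM)+\beta_{i}\cdot(dZ)\nu_{i}$. Since $Z$ is a block of $A^{T}P$, this means that
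\[
\partial_{\xi}H_{i}=\nu_{i}\nu_{i}^{T},\qquad\partial_{M}H_{i}=-\frac{\mu_{i}}{\rho^{2}}I,\qquad\partial_{P}H_{i}=A\beta_{i}\nu_{i}^{T},\qquad\partial_{A}H_{i}=P\nu_{i}\beta_{i}^{T}.
\]
Using $\beta_{i}\cdot\nu_{l}=\alpha_{i}$, we compute
\[
\partial_{\zeta}H_{i}\cdot\partial_{x}H_{l}=-\frac{\mu_{l}}{\rho^{2}}+(\beta_{i}\cdot Z\nu_{l})(\nu_{i}\cdot\beta_{l})=-\mu_{l}\left(\frac1{\rho^{2}}-\alpha_{1}\alpha_{2}\right).
\]
Therefore $\{H_{1},H_{2}\}=(\mu_{1}-\mu_{2})(\rho^{-2}-\alpha_{1}\alpha_{2})$.

If $H_{1}=H_{2}=0$, then $\xi\nu_{i}\cdot\nu_{i}=-\mu_{i}/\rho$, and the symmetry of $\xi$ gives
\[
\alpha_{1}+\alpha_{2}=\frac{2q\,(\xi\nu_{2}\cdot\nu_{2}-\xi\nu_{1}\cdot\nu_{1})}{\mu_{1}-\mu_{2}}=\frac{2q}{\rho}.
\]
Hence $\alpha_{1}\alpha_{2}\leq q^{2}/\rho^{2}$. Finally $q^{2}<1$, because $\nu_{1}$ and $\nu_{2}$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
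Suppose that Assumption A holds. Along a subsequence, the sets $\mathcal S_{N}$ of Proposition~\ref{prop:absorb} converge in the Hausdorff distance to a compact set $\mathcal S\subset\mathcal K$. This set contains a pair $(0,A)$.

\medskip
\emph{Step 1: a test function.} Let $e_{1},\dots,e_{2n}$ be the standard basis of $\R^{2n}$, let $\gamma=K^{-8}/8$, and define
\[
\Psi(M,A)=\frac12|Ae_{1}|^{2}+\frac\gamma2\sum_{l=2}^{2n}|Ae_{l}|^{2}-\frac{64K^{2}}{\eps^{2}}|M|^{2}.
\]
Let $x_{0}=(M_{0},A_{0})$ be a maximum point of $\Psi$ on $\mathcal S$. On $\mathcal K$, the function $\Psi$ is positive for $M=0$ and negative for $|M|\geq\eps/8$. Thus $|M_{0}|<\eps/8$.

Write $\zeta_{0}=(\xi_{0},P_{0})=\nabla\Psi(x_{0})$. Then $P_{0}:A_{0}\geq|A_{0}e_{1}|^{2}\geq K^{-2}$. Moreover $Z(A_{0},P_{0})$ is the Gram matrix of $A_{0}e_{1},A_{0}e_{2}$, multiplied on the right by $\operatorname{diag}(1,\gamma)$. Its trace is at least $K^{-2}$ and its determinant is at most $\gamma K^{4}$. So it has two distinct real eigenvalues, and $H_{1},H_{2}$ are defined near $(x_{0},\zeta_{0})$.

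Put $\Psi_{0}(x)=\Psi(x)-\frac\gamma4|x-x_{0}|^{2}$. Choose $h_{1},h_{2}\in C_{0}^{\infty}(\mathcal V)$ such that
\[
h_{i}(x)=H_{i}(x,\nabla\Psi_{0}(x))\quad\text{near }x_{0}.
\]
For $\tau\in\R^{2}$, let $\Psi_{\tau}=\Psi_{0}+\tau_{1}h_{1}+\tau_{2}h_{2}$.

\medskip
\emph{Step 2: maximum points of $\Psi_{\tau}$.} If $x$ is a maximum point of $\Psi_{\tau}$ on $\mathcal S$, then
\[
\frac\gamma4|x-x_{0}|^{2}\leq\Psi_{0}(x_{0})-\Psi_{0}(x)\leq c|\tau||x-x_{0}|,
\]
so that $|x-x_{0}|\leq c|\tau|$.

For small $\tau$, the Hessian of $\Psi_{\tau}$ in any direction $(\dot M,\dot A)$ is at least $\frac\gamma4|\dot A|^{2}-c|\dot M|^{2}$, everywhere in $\mathcal V$. Fix such a $\tau$, and let $x^{N}$ be a maximum point of $\Psi_{\tau}$ on $\mathcal S_{N}$. A subsequence of $x^{N}$ converges to a maximum point $x_{\tau}$ of $\Psi_{\tau}$ on $\mathcal S$. If $\tau$ is small, $x^{N}$ is eventually close to $x_{0}$ along this subsequence, and so it splits in $\mathcal S_{N}$.

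By Taylor's formula, the vector $(\xi,P)=\nabla\Psi_{\tau}(x^{N})$ satisfies the hypotheses of Proposition~\ref{prop:first} with $\mathcal E=\mathcal S_{N}$ and with $\Lambda$ independent of $N$. Letting $N\to\infty$, we conclude that
\begin{equation}\label{HJ}
H_{i}(x_{\tau},\nabla\Psi_{\tau}(x_{\tau}))=0,\qquad i=1,2.
\end{equation}
Taking $\tau=0$ gives $H_{1}=H_{2}=0$ at $(x_{0},\zeta_{0})$. Since $|x_{\tau}-x_{0}|\leq c|\tau|$, expanding (\ref{HJ}) gives
\begin{equation}\label{expand}
h_{i}(x_{\tau})=-\sum_{l=1}^{2}m_{il}\tau_{l}+O(|\tau|^{2}),\qquad m_{il}=\partial_{\zeta}H_{i}(x_{0},\zeta_{0})\cdot\nabla h_{l}(x_{0}).
\end{equation}

\emph{Step 3: integration around a circle.} The function $\mathcal M(\tau)=\max_{\mathcal S}\Psi_{\tau}$ is Lipschitz, and
\[
\mathcal M(\tau')-\mathcal M(\tau)\geq\sum_{i}h_{i}(x_{\tau})(\tau'_{i}-\tau_{i})\qquad\text{for all }\tau'.
\]
Let $\tau(t)=(r\cos t,r\sin t)$, with $r$ small. At each $t$ where $\mathcal M(\tau(t))$ is differentiable, this inequality forces its derivative to be $\sum_{i}h_{i}(x_{\tau(t)})\frac{d\tau_{i}}{dt}$. Integrating over $[0,2\pi]$ and using (\ref{expand}), we get
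\[
0=\pi r^{2}(m_{12}-m_{21})+O(r^{3}).
\]
Hence $m_{12}=m_{21}$.

On the other hand, at $x_{0}$ we have $\nabla h_{l}=\partial_{x}H_{l}+D^{2}\Psi_{0}\,\partial_{\zeta}H_{l}$, and $D^{2}\Psi_{0}$ is symmetric. Therefore $m_{12}-m_{21}=\{H_{1},H_{2}\}(x_{0},\zeta_{0})$, which is positive by Lemma~\ref{lem:bracket}. This contradiction shows that Assumption A is false.
\end{proof}

\section{Generic domains and their quasi-isometry classes}

Let $\eta$ be a control function and $W\subset\C^{n+1}$ an open ball. We denote by $\mathcal N(\eta,W)$ the set of pairs $(f,f')\in\mathcal D\times\mathcal D$ such that $\Sigma_{f}\cap W$ is nonempty and $(\Sigma_{f}\cap W,\widehat d_{f})$ has an $\eta$-quasisymmetric embedding in $(\Sigma_{f'},\widehat d_{f'})$.

\begin{proposition}[Transplanting the models]\label{prop:nowhere}
For every $f'\in\mathcal D$, the closed set
\[
\big\{f\in\mathcal D:(f,f')\in\overline{\mathcal N(\eta,W)}\,\big\}
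\]
has empty interior.
\end{proposition}

\begin{proof}
Suppose that it contains a nonempty open set $\mathcal U$. The functions $f\in\mathcal U$ with $\Sigma_{f}\cap W\neq\emptyset$ form a nonempty open set, so we can fix a smooth one. Choose distinct points $p,p^{*}\in\Sigma_{f}\cap W$ and a map $L$ adapted to $(f,p)$, with quadratic form $H$. We use the coordinates $(z,w)$ of the point $p+L(z,w)$. Let $\omega$ be a smooth cutoff function, equal to $1$ near $p$ and to $0$ near $p^{*}$.

Let $u\in\mathcal P_{\eps}$. We shall construct an embedding of $(\R^{2n+1},\delta_{u})$ in $\Hn$. By Lemma~\ref{lem:shear} we may assume that $u(0)=0$ and $\nabla u(0)=0$. Then $j^{-2}u(jz_{1})$, its gradient and its Hessian are bounded by $\eps|z_{1}|^{2}$, $\eps|z_{1}|$ and $\eps$, respectively. Hence the functions
\[
g_{j}=f+j^{-2}\,\omega\,u(jz_{1})
\]
satisfy $\|g_{j}-f\|_{C^{2}}\leq c\eps$, with $c$ independent of $j$ and $u$. We fix $\eps\leq1/4$ so small that all these functions belong to $\mathcal U$.

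By the choice of $\mathcal U$, there are pairs $(f_{j},f'_{j})\in\mathcal N(\eta,W)$ with
\[
\|f_{j}-g_{j}\|_{C^{2}}\leq j^{-3},\qquad\|f'_{j}-f'\|_{C^{2}}\leq j^{-3}.
\]
Let $F_{j}:\Sigma_{f_{j}}\cap W\to\Sigma_{f'_{j}}$ be the corresponding embeddings.

\medskip
\emph{Blow-up of the source.} Let $T_{j}(z,w)=p+L(z/j,w/j^{2})$. By (\ref{adapted}),
\[
j^{2}f_{j}\circ T_{j}\to\tfrac14|z|^{2}+u(z_{1})+\re H(z)-\im w\qquad\text{in }C^{2}_{loc}.
\]
By Lemmas~\ref{lem:blowup} and \ref{lem:shear}, the sets $E_{j}=T_{j}^{-1}(\Sigma_{f_{j}}\cap W)$, with the rescaled gauges, converge to a space which is bi-Lipschitz to $(\R^{2n+1},\delta_{u})$. The constant depends only on $L$ and $H$. Choose $o_{j},o_{j}^{*}\in E_{j}$ converging to distinct points.

\medskip
\emph{Blow-up of the target.} Put
\[
p'_{j}=F_{j}(T_{j}o_{j}),\qquad r_{j}=\widehat d_{f'_{j}}\big(p'_{j},F_{j}(T_{j}o_{j}^{*})\big).
\]
Since $f_{j}\to f$ near $p^{*}$, the sets $\Sigma_{f_{j}}\cap W$ contain points converging to $p^{*}$. Using these as third points in (\ref{qs}), we get $r_{j}\leq c\,\eta(c/j)\to0$.

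Let $L'_{j}$ be adapted to $(f'_{j},p'_{j})$, with quadratic form $H'_{j}$ and with bounds depending only on $f'$. Along a subsequence, $L'_{j}\to L'$ and $H'_{j}\to H'$. Set $T'_{j}(z,w)=p'_{j}+L'_{j}(r_{j}z,r_{j}^{2}w)$. The second derivatives of the functions $f'_{j}$ are bounded and equicontinuous, so
\[
r_{j}^{-2}f'_{j}\circ T'_{j}\to\tfrac14|z|^{2}+\re H'(z)-\im w\qquad\text{in }C^{2}_{loc}.
\]
By the same two lemmas, the sets $E'_{j}=(T'_{j})^{-1}(\Sigma_{f'_{j}})$, with the rescaled gauges, converge to a space which is bi-Lipschitz to $\Hn$. The constant depends only on $f'$. By (\ref{rescaled}), the rescaled gauge from $0$ to $(z,w)$ is at least $c^{-1}(|z|+|w|^{1/2})$.

\medskip
We can therefore apply Lemma~\ref{lem:compact} to the maps $(T'_{j})^{-1}\circ F_{j}\circ T_{j}$. In the limit we obtain an $\eta'$-quasisymmetric embedding of $(\R^{2n+1},\delta_{u})$ in $\Hn$, where $\eta'$ depends only on $\eta$, $L$, $H$ and $f'$. Since $u\in\mathcal P_{\eps}$ was arbitrary, this contradicts Theorem~\ref{thm:core}.
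\end{proof}

Let $\mathcal N$ be the union of the closures of the sets $\mathcal N(\eta_{m},W)$, where $m\geq1$ and $W$ runs over the balls with rational center and radius. By Proposition~\ref{prop:nowhere}, each of these closed sets has empty interior. Hence $\mathcal N$ is meagre in $\mathcal D\times\mathcal D$. By the same proposition,
\[
\mathcal N^{f'}=\{f:(f,f')\in\mathcal N\}
\]
is meagre in $\mathcal D$ for every $f'$. We can now prove the main results.

\begin{theorem}[Quasi-isometry classes are meagre]\label{thm:classes}
Let $n\geq1$.

(i) For every bounded strictly pseudoconvex domain $\Omega'\subset\C^{n+1}$ with $C^{2}$ boundary, the set of $f\in\mathcal D$ such that $\Omega_{f}$ embeds quasi-isometrically in $\Omega'$, for the Kobayashi distances, is meagre in $\mathcal D$.

(ii) Every nonempty open subset of $\mathcal D$ contains a Cantor set $\mathcal C$ such that, for distinct $f,f'\in\mathcal C$, the domain $\Omega_{f}$ does not embed quasi-isometrically in $\Omega_{f'}$.
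\end{theorem}

\begin{proof}
By Corollary~\ref{cor:bdry}, if $\Omega_{f}$ embeds quasi-isometrically in $\Omega_{f'}$ then $(f,f')\in\mathcal N$. For (i) we may assume that $\Omega'=\Omega_{f'}$, and the set in question is contained in $\mathcal N^{f'}$. For (ii) we use Mycielski's theorem \cite[Thm.~19.1]{Ke}: if $X$ is a nonempty perfect Polish space and $\mathcal N\subset X\times X$ is meagre, then $X$ contains a Cantor set no two distinct points of which form a pair in $\mathcal N$.
\end{proof}

\begin{theorem}[Failure of Darboux's theorem]\label{thm:darboux}
There is a dense $G_{\delta}$ set $\mathcal G\subset\mathcal D$ such that, for $f\in\mathcal G$, no nonempty open subset of $(\Sigma_{f},d_{f})$ has a quasisymmetric embedding in $\Hn$.
\end{theorem}

\begin{proof}
Let $f'$ be a smooth defining function of a ball, and put $\mathcal G=\mathcal D\setminus\mathcal N^{f'}$. Suppose that a nonempty open set $O\subset\Sigma_{f}$ embeds quasisymmetrically in $\Hn$. Shrinking $O$, we may assume that it is connected and has bounded image. The inverse Cayley transform is a smooth contact map, hence bi-Lipschitz on bounded sets. Composing with it, we get a quasisymmetric embedding of $O$ in $\Sigma_{f'}$, which is power quasisymmetric because $O$ is connected.

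Now restrict this embedding to $\Sigma_{f}\cap W$, for a small rational ball $W$, and use Theorem~\ref{thm:BB}(i). We find that $f\in\mathcal N^{f'}$, that is, $f\notin\mathcal G$.
\end{proof}

\begin{corollary}[Strongly convex domains]\label{cor:convex}
For every $n\geq1$ there are strongly convex domains in $\C^{n+1}$ with $C^{2}$ boundary, arbitrarily $C^{2}$-close to the ball, which do not embed quasi-isometrically in any bounded strictly pseudoconvex domain of $\C^{n+1}$ with smooth boundary. In particular they are not quasi-isometric to complex hyperbolic space.
\end{corollary}

\begin{proof}
Strong convexity is an open condition in $\mathcal D$, so we may take $f\in\mathcal G$ close to a defining function of a ball. A quasi-isometric embedding in a smoothly bounded domain would induce a quasisymmetric embedding of the boundaries. Composing it locally with a Darboux chart of the smooth boundary would contradict Theorem~\ref{thm:darboux}.
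\end{proof}

\begin{remark}
The squeezing function of a strictly pseudoconvex $C^{2}$ domain is bounded away from zero \cite{DGZ}. Hence its Kobayashi, Bergman and complete K\"ahler--Einstein metrics are bi-Lipschitz equivalent \cite{Y}. Theorem~\ref{thm:classes} and Corollary~\ref{cor:convex} therefore hold for each of these metrics.
\end{remark}

\section{Appendix. Domains with Dini continuous second derivatives}

We say that $f\in\mathcal D$ is of class $C^{2,\mathrm{Dini}}$ if, near $\Sigma_{f}$, its second derivatives have a modulus of continuity $\omega$ with $\int_{0}^{1}\omega(\tau)\tau^{-1}d\tau<\infty$. This includes every class $C^{2,\alpha}$ with $\alpha>0$. The proof below is the usual proof of Gray's theorem (see \cite{G}), carried out along a mollification. We include it to show that our results cannot be extended to these classes; we do not claim that the Dini condition is optimal.

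\begin{proposition}\label{prop:dini}
Let $\mathcal U\subset\mathcal D$ be open and convex, and let $f,f'\in\mathcal U$ be of class $C^{2,\mathrm{Dini}}$. Then $(\Sigma_{f},d_{f})$ and $(\Sigma_{f'},d_{f'})$ are bi-Lipschitz equivalent, and $\Omega_{f}$, $\Omega_{f'}$ are quasi-isometric. Every strongly convex domain of class $C^{2,\mathrm{Dini}}$ is quasi-isometric to the ball.
\end{proposition}

\begin{proof}
Extend $f$ to a $C^{2}$ function on $\C^{n+1}$, and let $f_{\tau}$ be its mollification at scale $\tau$. Then $f_{\tau}\to f$ in $C^{2}(\mathbf B)$, so $f_{\tau}\in\mathcal U$ for $0<\tau\leq\tau_{0}$. Denote derivatives in $\tau$ by a dot. In a fixed neighborhood of $\Sigma_{f}$,
\[
|\dot f_{\tau}|+|\nabla\dot f_{\tau}|\leq c,\qquad|\nabla^{2}\dot f_{\tau}|+|\nabla^{3}f_{\tau}|\leq c\,\omega(\tau)/\tau .
\]
Let $\theta_{\tau}=\im\partial f_{\tau}$. If the neighborhood and $\tau_{0}$ are small, $d\theta_{\tau}$ is uniformly nondegenerate on $\ker\partial f_{\tau}$. So there is a unique vector field $V_{\tau}$ such that
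\[
df_{\tau}(V_{\tau})=-\dot f_{\tau},\qquad\theta_{\tau}(V_{\tau})=0,\qquad d\theta_{\tau}(V_{\tau},\cdot)=-\dot\theta_{\tau}\ \text{ on }\ker\partial f_{\tau}.
\]
It is linear in $(\dot f_{\tau},\nabla\dot f_{\tau})$, with coefficients which are smooth functions of $(\nabla f_{\tau},\nabla^{2}f_{\tau})$. Hence $|V_{\tau}|\leq c$ and $|\nabla V_{\tau}|\leq c(1+\omega(\tau)/\tau)$.

The flow $\Xi_{\tau}$ of $V_{\tau}$, started at time $\tau_{0}$, maps $\Sigma_{f_{\tau_{0}}}$ onto $\Sigma_{f_{\tau}}$. By Cartan's formula it preserves the complex tangent distributions. By Gronwall's lemma and the Dini condition, the maps $\Xi_{\tau}$ are uniformly bi-Lipschitz in the Euclidean sense and converge in $C^{1}$ as $\tau\to0$. The limit is a $C^{1}$ contact diffeomorphism of $\Sigma_{f_{\tau_{0}}}$ onto $\Sigma_{f}$. In particular it is bi-Lipschitz for the Carnot--Carath\'eodory distances.

The same construction applies to $f'$. The two smooth functions so obtained are joined by a segment in $\mathcal U$, along which Gray's theorem applies. Thus $\Sigma_{f}$ and $\Sigma_{f'}$ are bi-Lipschitz equivalent. Extend this map along the inner normals in a collar, preserving the distance to the boundary, and send the rest of $\Omega_{f}$ to a point. By Theorem~\ref{thm:BB}(ii), the result is a quasi-isometry.

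Finally, if $\Omega_{f}$ is strongly convex, so is $\Omega_{f_{\tau_{0}}}$ for small $\tau_{0}$. Minkowski combinations join the latter to a ball through smooth strongly convex domains, and Gray's theorem applies once more.
\end{proof}

\end{document}
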